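\documentclass[twoside, 11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Circ}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Four-ended minimal surfaces in closed form]{Four-ended minimal surfaces desingularizing two catenoids, in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit Weierstrass data for complete minimal surfaces with four catenoidal ends and dihedral symmetry which desingularize two coaxial catenoids. The period problem is one linear equation, and all limits of the family follow from one estimate. This gives a short proof of a theorem of Kleene and M\o{}ller, and extends it to every positive genus and every intersection angle.
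\end{abstract}

\maketitle

\section{Introduction}

We prove the following theorem, which Kleene and M\o{}ller \cite{KM14} obtained for large $g$ and small $\theta$. Here $\Circ$ is the unit circle about the origin in the plane $\{z=0\}$, and $\mathcal{C}_\theta$ is the union of the two catenoids about the $z$-axis, of waist radius $\sin\theta$, which cross along $\Circ$ at the angle $2\theta$.

\begin{theorem}\label{MainTheorem}
For every integer $g\geq 1$ and every $\theta\in(0,\pi/2)$ there is a complete, properly immersed minimal surface $\Sigma(\theta,g)$ in $\Reals^3$ of genus $g$ with four catenoidal ends. It depends smoothly on $\theta$, and the following hold.
\begin{itemize}
\item[(1)] Fix $g$ and let $\theta\to0$. Then $\Sigma(\theta,g)$ converges smoothly, with multiplicity four, to the plane $\{z=0\}$ on compact subsets of $\Reals^3\setminus(\{0\}\cup\Circ)$.

\item[(2)] The symmetries of $\Sigma(\theta,g)$ include the rotation by $2\pi/(g+1)$ about the $z$-axis, the reflection in $\{z=0\}$, and the reflections in the planes through the $z$-axis at angles $\pi k/(g+1)$, $k\in\mathbb{Z}$, to the $y$-axis.

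\item[(3)] The ends are horizontal and embedded. Their logarithmic growths are the four numbers $\pm\sin\theta\pm\sin\delta$, where $0<\delta<2\theta/(g+1)$.

The surface is close to $\mathcal{C}_\theta$ in the following sense. It is a union of four pieces, one for each end. Each piece lies within distance $C\theta^{3/4}/g$ of a catenoidal wing (Definition \ref{WingDef}) whose coefficients are $1+O(1/g)$ times those of the corresponding wing of $\mathcal{C}_\theta$. The constants are independent of $\theta$ and $g$.

For fixed $\theta$ and $g\to\infty$, the surface converges smoothly, with multiplicity one, to $\mathcal{C}_\theta$ on compact subsets of $\Reals^3\setminus\Circ$.

\item[(4)] Fix $\theta$ and let $g\to\infty$. Then $g\{\Sigma(\theta,g)-e_y\}$ converges smoothly, with multiplicity one, on compact subsets of $\Reals^3$ to Scherk's singly periodic surface
\begin{equation}\label{ScherkEq}
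\mathcal{S}_\theta:\qquad \cos x=\cos^2\theta\,\cosh\frac{y}{\cos\theta}-\sin^2\theta\,\cosh\frac{z}{\sin\theta}.
\end{equation}
\end{itemize}
\end{theorem}

Most known minimal surfaces of finite total curvature and positive genus come from one of two methods. The older one reads off Weierstrass data from the expected symmetries and then solves a period problem. It produced the surfaces of Costa \cite{Co84} and Hoffman--Meeks \cite{HM90}, and was developed by Karcher \cite{Kar88} and Wohlgemuth \cite{Wo91, Wo97}, among others; see the survey \cite{HK97}. The other method is gluing. Traizet \cite{Tr96} used Scherk towers to desingularize intersecting planes, and Kapouleas \cite{Ka97} did so for coaxial catenoids and planes. Motivated by a non-compactness conjecture of Ros \cite{Ros06}, Kleene and M\o{}ller applied Kapouleas's method to $\mathcal{C}_\theta$ in the limit $\theta\to0$, where the towers degenerate. Their proof rests on a weighted linear theory for the degenerating towers and a fixed point argument.

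We use the older method. The closest work of this kind known to us is that of Yol \cite{Yol}, who regards Weierstrass data with $n$-fold dihedral symmetry as a perturbation of a singly periodic limit, and closes the periods for large $n$ by the implicit function theorem. His four-ended example has genus $2n-2$ and a six-ended limit, so it belongs to a different family. The degeneration in (1) is of the type studied by Traizet \cite{Tr02}, who opens small necks between parallel planes, again by the implicit function theorem. Our contribution is a form of the data in which no perturbation argument is needed. We have not found these data in the literature.

Three comments relate Theorem \ref{MainTheorem} to the statement in \cite{KM14}.
\begin{enumerate}
\item We have corrected the coordinates to agree with the construction given there. Items (1) and (3) of that statement name the plane $\{x=0\}$, where the symmetries require $\{z=0\}$. The mirror planes are counted from the plane $\{x=0\}$, which contains the point $e_y=e_2$ used in (4).

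\item Item (3) of that statement gives the catenoids the scale $g^{-1}$. A catenoid about the $z$-axis that meets $\{z=0\}$ along $\Circ$ at the angle $\theta$ has waist radius $\sin\theta$, and these are the catenoids used in \cite{KM14}. We therefore state (3) with $\sin\theta$. Since our constants are uniform, one may also take $\sin\theta=g^{-1}$, which gives the literal reading.

\item As observed in \cite{KM14}, a symmetry bound of Ros \cite{Ros06} prevents such surfaces from being embedded. We do not use this. We also make no uniqueness claim, so we do not identify our surfaces with the ones obtained by gluing.
\end{enumerate}

\section{Acknowledgements}

The problem, the normalizations and part of the notation are taken from \cite{KM14}, but no result of that paper is used. Working on a symmetric branched cover of the sphere, and computing periods along curves of symmetry, are standard techniques from \cite{HM90, Kar88, HK97}.

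\section{Outline}

Let $n=g+1$. For constant angles $\psi$ and $\delta$, the forms
\[
\big(1+\cos(\psi+\delta)\big)\,du,\qquad \big(1-\cos(\psi-\delta)\big)\frac{du}{u^2},\qquad (\sin\delta-\sin\psi)\frac{du}{u}
\]
are Weierstrass data for a catenoid. We keep these formulas and let $\psi$ be a complex angle depending on $u^n$, in the same way as it depends on the natural coordinate of a Scherk tower. The forms then live on a hyperelliptic curve of genus $n-1$. All periods vanish as soon as one integral does, and that integral is linear in $(\cos\delta,\sin\delta)$. Away from the unit circle $\psi$ is nearly constant, so the surface is close to four pieces of catenoids.

Section \ref{Preliminaries} fixes notation and defines $\psi$. Sections \ref{Wings} and \ref{Towers} parametrize the two model surfaces. We construct $\Sigma(\theta,g)$ in Section \ref{Surfaces} and compare it with catenoids in Section \ref{Comparison}. Theorem \ref{MainTheorem} is deduced in Section \ref{Conclusion}.

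\section{Preliminaries}\label{Preliminaries}

\subsection{Basic notation}
Throughout, $n=g+1\geq2$ and $\theta\in(0,\pi/2)$, and $C$ denotes an absolute constant. We identify $(x,y,z)\in\Reals^3$ with $(y+ix,z)\in\Cx\times\Reals$, so that $e_y=(1,0)$. We use the isometries
\[
\mathfrak{T}(F,z)=(e^{2\pi i/n}F,z),\qquad \mathfrak{R}_x(F,z)=(\bar F,z),\qquad \mathfrak{R}_z(F,z)=(F,-z).
\]
A \emph{horizontal catenoidal end} of \emph{logarithmic growth} $\lambda\neq0$ is a minimal graph $z=\lambda\log|F|+c+O(|F|^{-1})$ over the exterior of a disc.

\subsection{The Weierstrass representation}
We use the classical formula in the following form; see \cite[\S 8]{Os86}. The Gauss map is $\eta_1/\eta_3$ and the height differential is $\eta_3$.

\begin{proposition}\label{Weierstrass}
Let $\eta_1,\eta_2,\eta_3$ be holomorphic one-forms on a Riemann surface $M$. Suppose that $\eta_1\eta_2=\eta_3^2$ and that $\eta_1,\eta_2$ have no common zero. Then any map $X:M\to\Cx\times\Reals$ with
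\begin{equation}\label{dX}
dX=\Big(\tfrac12(\eta_1-\bar\eta_2),\ \re\eta_3\Big)
\end{equation}
is a conformal minimal immersion, with length element $\frac12(|\eta_1|+|\eta_2|)$.
\end{proposition}

\subsection{Smooth convergence}\label{Convergence}
Let $S$ be a surface properly embedded in an open set $U\subset\Reals^3$. Proper immersions $X_j$ \emph{converge smoothly to $S$ with multiplicity $m$} on compact subsets of $U$ if the following holds for large $j$. Near each point of $S$, the immersion $X_j$ consists of exactly $m$ graphs over $S$, which tend to zero with all derivatives. Near each other point of $U$ it is empty.

We always verify this in two steps.
\begin{itemize}
\item[(a)] We give conformal or anticonformal charts, eventually disjoint on compact sets, in which the $X_j$ converge locally uniformly to embeddings into $S$. Together these embeddings cover $S$ exactly $m$ times. The $X_j$ are harmonic in the charts, so the convergence is smooth.
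\item[(b)] We check that nothing else enters: if $X_j(a_j)$ converges to a point of $U$, then a subsequence of $a_j$ converges in one of the charts.
\end{itemize}

\subsection{A complex angle}
Set
\[
P(\xi):=1-2\xi\cos2\theta+\xi^2=(1-e^{2i\theta}\xi)(1-e^{-2i\theta}\xi).
\]
We also have $P(\xi)=\cos^2\theta\,(1-\xi)^2+\sin^2\theta\,(1+\xi)^2$, which permits the following definition.

\begin{definition}
At points of the curve $W^2=P(\xi)$ with $W\neq0$, the complex angle $\psi$ is defined modulo $2\pi$ by
\begin{equation}\label{PsiDef}
\cos\psi=\cos\theta\,\frac{1-\xi}{W},\qquad \sin\psi=\sin\theta\,\frac{1+\xi}{W}.
\end{equation}
For $|\xi|\leq1$ we set $W_0(\xi):=(1-e^{2i\theta}\xi)^{1/2}(1-e^{-2i\theta}\xi)^{1/2}$, with principal square roots.
\end{definition}

The function $W_0$ is continuous on the closed unit disc and holomorphic inside it.

\section{Catenoidal wings}\label{Wings}

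For $p,q>0$ consider the map
\[
\kappa[p,q](u):=\big(pu+q/\bar u,\ -2\sqrt{pq}\,\log|u|\big),\qquad u\in\Cx^*.
\]
Its distance from the $z$-axis is
\[
p|u|+q/|u|=2\sqrt{pq}\,\cosh\big(\log|u|+\tfrac12\log(p/q)\big).
\]
So it parametrizes a catenoid about that axis, of waist radius $2\sqrt{pq}$.

\begin{definition}\label{WingDef}
A \emph{catenoidal wing} with \emph{coefficients} $p,q$ is the restriction of $\kappa[p,q]$ or of $\mathfrak{R}_z\kappa[p,q]$ to $\{0<|u|\leq1\}$.
\end{definition}

If $p=\cos^2\frac\theta2$ and $q=\sin^2\frac\theta2$, then $p+q=1$, $p-q=\cos\theta$ and $2\sqrt{pq}=\sin\theta$. This catenoid meets $\{z=0\}$ along $\Circ$ at the angle $\theta$, and it meets its mirror image only along $\Circ$. Since $\kappa[p,q](1/\bar u)=\mathfrak{R}_z\kappa[q,p](u)$, the configuration $\mathcal{C}_\theta$ is the union of the two wings
\begin{equation}\label{ModelWings}
\kappa\big[\cos^2\tfrac\theta2,\sin^2\tfrac\theta2\big],\qquad \mathfrak{R}_z\kappa\big[\sin^2\tfrac\theta2,\cos^2\tfrac\theta2\big]
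\end{equation}
and their mirror images. These four wings are disjoint away from $\Circ$.

\section{Scherk towers}\label{Towers}

Classically, \eqref{ScherkEq} defines a connected, properly embedded surface. We need the following parametrization of it. Let $N$ be the connected Riemann surface
\[
N:=\{(\zeta,W)\in\Cx^2: W^2=P(e^\zeta)\},
\]
on which we put $\xi=e^\zeta$. The form $d\zeta/W$ is holomorphic and nowhere zero on $N$.

\begin{proposition}\label{ScherkProp}
There is a diffeomorphism $Y:N\to\mathcal{S}_\theta$ with $Y(2i\theta,0)=(2i\theta,0)$ whose differential is given by \eqref{dX} with the forms
\begin{equation}\label{ScherkData}
(1+\cos\psi)\,d\zeta,\qquad(1-\cos\psi)\,d\zeta,\qquad-\sin\psi\,d\zeta.
\end{equation}
\end{proposition}

\begin{proof}
We have $(1+\xi)^2-W^2=4\xi\cos^2\theta$ and $(1-\xi)^2-W^2=-4\xi\sin^2\theta$. So we may define $Y=(y+ix,z)$ by
\[
x=\im\zeta,\qquad y=\cos\theta\,\log\left|\frac{1+\xi-W}{1+\xi+W}\right|,\qquad z=-\sin\theta\,\log\left|\frac{1-\xi-W}{1-\xi+W}\right|.
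\]
Using $W\,dW=(\xi-\cos2\theta)\,d\xi$ we find
\[
d\log\frac{1\pm\xi-W}{1\pm\xi+W}=(1\mp\xi)\frac{d\zeta}{W}.
\]
Hence $dy=\re(\cos\psi\,d\zeta)$ and $dz=-\re(\sin\psi\,d\zeta)$, which is the stated differential. The first two forms in \eqref{ScherkData} have sum $2\,d\zeta$, and neither vanishes where $W=0$. Thus $Y$ is an immersion by Proposition \ref{Weierstrass}.

The parallelogram law gives
\begin{equation}\label{Cosh}
\cos^2\theta\,\cosh\frac{y}{\cos\theta}=\frac{|1+\xi|^2+|W|^2}{4|\xi|},\qquad
\sin^2\theta\,\cosh\frac{z}{\sin\theta}=\frac{|1-\xi|^2+|W|^2}{4|\xi|}.
\end{equation}
The difference is $\re\xi/|\xi|=\cos x$, so $Y$ maps into $\mathcal{S}_\theta$. By \eqref{Cosh}, a bound on $y$ bounds $\re\zeta$. Therefore $Y$ is proper, and so it is a covering of $\mathcal{S}_\theta$. If $y=z=0$, adding the equations \eqref{Cosh} gives $(1-|\xi|)^2+|W|^2=0$, that is, $(\zeta,W)=(ix,0)$. So the point $(2i\theta,0)$ has exactly one preimage, and the covering has degree one.
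\end{proof}

\section{The surfaces}\label{Surfaces}

\subsection{The Riemann surface}
Let
\[
M:=\{(u,W)\in\Cx^*\times\Cx: W^2=P(u^n)\},
\]
on which we put $\xi=u^n$. This is a double cover of $\Cx^*$ with the $2n$ simple branch points $u=e^{i(2\pi k\pm2\theta)/n}$. It extends to a cover of the sphere that is unbranched over $0$ and $\infty$. By the Riemann--Hurwitz formula, $M$ is a closed surface of genus $n-1=g$ with four punctures. The form $du/W$ is holomorphic and nowhere zero on $M$.

The involution $\iota(u,W):=(1/\bar u,\overline{W}/\bar u^{\,n})$ exchanges the regions $|u|\leq1$ and $|u|\geq1$. Thus $M$ is the union of the two \emph{sheets}
\[
M_\pm:=\{(u,\pm W_0(u^n)):0<|u|\leq1\}
\]
and their images under $\iota$. These four pieces meet only in $\Gamma:=M\cap\{|u|=1\}$. The set $\Gamma$ is a connected graph whose vertices are the branch points. Moving $u$ radially in each piece gives a deformation retraction of $M$ onto $\Gamma$.

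\subsection{The Weierstrass data}

\begin{definition}\label{DataDef}
Let $\delta\in(0,\pi/2)$ be given by
\begin{equation}\label{DeltaDef}
\tan\theta\,\tan\delta=\frac{\int_0^{2\theta}\sin\frac t2\,\sin\frac tn\,d\mu}{\int_0^{2\theta}\cos\frac t2\,\cos\frac tn\,d\mu},\qquad d\mu:=\frac{dt}{\sqrt{2\cos t-2\cos2\theta}}.
\end{equation}
On $M$ we define the holomorphic forms
\begin{equation}\label{Data}
\begin{gathered}
\eta_1:=\big(1+\cos(\psi+\delta)\big)\,du,\qquad \eta_2:=\big(1-\cos(\psi-\delta)\big)\frac{du}{u^2},\\
\eta_3:=(\sin\delta-\sin\psi)\frac{du}{u}.
\end{gathered}
\end{equation}
\end{definition}

Since $n\geq2$, the quotient in \eqref{DeltaDef} is an average, with positive weight, of the increasing function $\tan\frac t2\tan\frac tn$ on $(0,2\theta)$. Therefore
\begin{equation}\label{DeltaBound}
0<\delta<2\theta/n\leq\theta.
\end{equation}

\begin{proposition}\label{Existence}
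There is a conformal minimal immersion $X:M\to\Reals^3$ satisfying \eqref{dX} with the forms \eqref{Data}, such that:
\begin{enumerate}
\item $X(u,0)=(u,0)$ at every branch point.
\item The maps $(u,W)\mapsto(e^{2\pi i/n}u,W)$, $(u,W)\mapsto(\bar u,\overline{W})$ and $\iota$ correspond under $X$ to $\mathfrak{T}$, $\mathfrak{R}_x$ and $\mathfrak{R}_z$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Regularity.} The identity $2\cos\frac{\psi+\delta}2\sin\frac{\psi-\delta}2=\sin\psi-\sin\delta$ gives $\eta_1\eta_2=\eta_3^2$. At a common zero of $\eta_1$ and $\eta_2$ with $W\neq0$ we would have $\psi+\delta\equiv\pi$ and $\psi-\delta\equiv0$ modulo $2\pi$. This is impossible because $0<2\delta<\pi$. At a branch point,
\[
\eta_1=\big(\cos(\theta+\delta)-\xi\cos(\theta-\delta)\big)\frac{du}{W}\neq0,
\]
because $\xi=e^{\pm2i\theta}$ is not real and $\cos(\theta-\delta)>0$.

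\emph{Symmetry.} Let $\omega=(\omega_h,\omega_v)$ be the closed form on the right of \eqref{dX}. The first map in (2) multiplies $\eta_1,\eta_2,\eta_3$ by $e^{2\pi i/n},e^{-2\pi i/n},1$. The second conjugates each form. By \eqref{PsiDef}, $\iota$ replaces $\psi$ by $\pi-\bar\psi$, so it pulls the forms back to $-\bar\eta_2,-\bar\eta_1,-\bar\eta_3$. Thus the three maps act on $\omega$ as $\mathfrak{T}$, $\mathfrak{R}_x$ and $\mathfrak{R}_z$.

\emph{Periods.} We claim that along each edge of $\Gamma$,
\begin{equation}\label{EdgeClaim}
\int\omega_h=\int du,\qquad\int\omega_v=0.
\end{equation}
By the rotational symmetry we may assume that the edge is given by $u=e^{it/n}$, with $t$ in $[-2\theta,2\theta]$ or in $[2\theta,2\pi-2\theta]$. Write $W=e^{it/2}w$. Then
\[
w^2=2\cos t-2\cos2\theta,\qquad \cos\psi=-\frac{2i}{w}\cos\theta\sin\frac t2,\qquad \sin\psi=\frac{2}{w}\sin\theta\cos\frac t2.
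\]
On the unit circle $d\bar u/\bar u^2=-du$ and $du/u=i\,dt/n$. Hence
\[
\omega_h=du+\tfrac12\Big(\cos(\psi+\delta)-\overline{\cos(\psi-\delta)}\Big)du,\qquad \omega_v=\tfrac1n\im(\sin\psi)\,dt.
\]

On $[2\theta,2\pi-2\theta]$ the function $w$ is imaginary, so $\cos\psi$ is real and $\sin\psi$ is imaginary. Thus $\overline{\cos(\psi-\delta)}=\cos(\psi+\delta)$ and $\omega_h=du$. Also $\sin\psi$ is odd about $t=\pi$, so $\int\omega_v=0$.

On $[-2\theta,2\theta]$ the function $w$ is real and even, so $\cos\psi$ is imaginary and $\sin\psi$ is real. Thus $\omega_v=0$ and $\omega_h-du=\cos(\psi+\delta)\,du$. Inserting $du=\frac in e^{it/n}dt$ and dropping the terms that are odd in $t$, we get
\[
\int(\omega_h-du)=\pm\frac{4i}{n}\int_0^{2\theta}\Big(\cos\theta\cos\delta\,\sin\tfrac t2\sin\tfrac tn-\sin\theta\sin\delta\,\cos\tfrac t2\cos\tfrac tn\Big)d\mu.
\]
This vanishes by \eqref{DeltaDef}, which proves \eqref{EdgeClaim}.

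Every loop in $M$ is homotopic to a loop in $\Gamma$, so \eqref{EdgeClaim} shows that $\omega$ is exact. Let $X$ be the primitive that satisfies (1) at one vertex. By \eqref{EdgeClaim} it satisfies (1) at every vertex, and by Proposition \ref{Weierstrass} it is a conformal minimal immersion. Finally, (2) holds for the differentials and at the vertices, hence everywhere.
\end{proof}

\begin{definition}
The surface $\Sigma(\theta,g)$ is the immersion $X$ of Proposition \ref{Existence}. We write $X_\pm(u)$, $0<|u|\leq1$, for its restriction to $M_\pm$.
\end{definition}

Thus $\Sigma(\theta,g)$ is the union of the four pieces $X_\pm$ and $\mathfrak{R}_zX_\pm$.

\section{Comparison with catenoidal wings}\label{Comparison}

Set $\theta_+:=\theta$ and $\theta_-:=\theta+\pi$. These are the values of $\psi$ at the punctures of $M_+$ and $M_-$. If we replace $\psi$ by the constant $\theta_\pm$ in \eqref{Data}, then \eqref{dX} becomes the differential of the wing
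\[
K_+:=\kappa[p_+,q_+]\qquad\text{or}\qquad K_-:=\mathfrak{R}_z\kappa[p_-,q_-],
\]
respectively, where
\begin{equation}\label{Coefficients}
p_+=\cos^2\tfrac{\theta+\delta}2,\quad q_+=\sin^2\tfrac{\theta-\delta}2,\qquad p_-=\sin^2\tfrac{\theta+\delta}2,\quad q_-=\cos^2\tfrac{\theta-\delta}2.
\end{equation}
These coefficients are positive by \eqref{DeltaBound}. The waist radii are
\[
\lambda_\pm:=2\sqrt{p_\pm q_\pm}=\sin\theta\mp\sin\delta.
\]

\begin{proposition}\label{MainEstimate}
The difference $f_\pm:=X_\pm-K_\pm$ extends continuously to the closed unit disc and harmonically to the open disc, and
\[
\sup_{|u|\leq1}|f_\pm(u)|\leq C\,\theta^{3/4}/n.
\]
\end{proposition}

We first estimate how far $\psi$ is from being constant.

\begin{lemma}\label{AngleLemma}
If $|\xi|<1$ and $W=\pm W_0(\xi)$, then for every real $c$,
\[
|\cos(\psi+c)-\cos(\theta_\pm+c)|\leq m^{3/4},\qquad\text{where }m:=\frac{4\theta|\xi|}{1-|\xi|}.
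\]
\end{lemma}

\begin{proof}
By \eqref{PsiDef} we have $e^{i\psi}=e^{i\theta_\pm}\sigma$, where
\[
\sigma=(1-e^{-2i\theta}\xi)^{1/2}\big/(1-e^{2i\theta}\xi)^{1/2}.
\]
It suffices to show that $|s-1|\leq m^{3/4}$ for $s=\sigma$ and for $s=1/\sigma$. In both cases
\[
|s^2-1|\leq\frac{2|\xi|\sin2\theta}{1-|\xi|}\leq m.
\]
Both square roots have argument in $(-\pi/4,\pi/4)$, so $\re s>0$ and $|s+1|\geq\max\{1,|s-1|\}$. Hence $|s-1|^4\leq|s-1|^3|s+1|^3\leq m^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MainEstimate}]
The differential $df_\pm$ is given by \eqref{dX}, with each $\eta_j$ replaced by its difference from the form with constant $\psi$. The functions $\cos(\psi+c)-\cos(\theta_\pm+c)$ are holomorphic in $\xi=u^n$ and vanish at $\xi=0$. Since $n\geq2$, the three differences are holomorphic on the whole open disc. So $f_\pm$ extends harmonically across $0$. It is continuous up to $|u|=1$ because $X_\pm$ and $K_\pm$ are.

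Lemma \ref{AngleLemma} gives $|df_\pm|\leq2m^{3/4}|du|/|u|^2$. We integrate along a radius, substitute $t=|u|^n$, and use $n\geq2$ again:
\[
|f_\pm(u)-f_\pm(0)|\leq\frac{2(4\theta)^{3/4}}{n}\int_0^1\frac{t^{-1/4-1/n}}{(1-t)^{3/4}}\,dt\leq\frac{2(4\theta)^{3/4}}{n}\int_0^1\frac{dt}{t^{3/4}(1-t)^{3/4}}.
\]
The last integral is a finite absolute constant. At a branch point, Proposition \ref{Existence}(1) and \eqref{DeltaBound} give
\[
|f_\pm|=|1-p_\pm-q_\pm|=\sin\theta\sin\delta\leq2\theta^2/n.
\]
The two bounds together prove the claim.
\end{proof}

\section{Proof of the main theorem}\label{Conclusion}

Item (2) of Theorem \ref{MainTheorem} is Proposition \ref{Existence}(2), since $\mathfrak{T}$ and $\mathfrak{R}_x$ generate the stated vertical reflections. In what follows, the symmetry $\mathfrak{R}_z$ lets us restrict attention to $X_\pm$.

\subsection{Completeness, ends and dependence on $\theta$}
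The wings $K_\pm$ are proper and $f_\pm$ is bounded. So $X$ is proper, and therefore complete.

By the rotational symmetry, $f_\pm(0)$ is vertical. The horizontal part of $X_\pm$ is thus $F=q_\pm/\bar u+h(u)$, with $h$ smooth near $0$ and $h(0)=0$. Then $1/\bar F=u/(q_\pm+u\bar h)$ is a local diffeomorphism at $0$, so the end is a graph over the exterior of a disc. Its height is
\[
\mp\lambda_\pm\log|u|+c+O(|u|)=\pm\lambda_\pm\log|F|+c'+O(|F|^{-1}),
\]
with constants depending on $\theta$ and $g$. So the four ends are embedded, horizontal and catenoidal. Ordered by height at infinity, they have the growths
\[
\lambda_->\lambda_+>-\lambda_+>-\lambda_-.
\]
In particular $X$ is injective outside a compact set, so it does not factor through a nontrivial covering. The surface $\Sigma(\theta,g)$ has genus $g$ and four ends.

Substituting $t=2\theta s$ in \eqref{DeltaDef} turns $d\mu$ into $(1-s)^{-1/2}ds$ times a smooth positive function of $(s,\theta)\in[0,1]\times(0,\pi/2)$. Hence $\delta$ is smooth in $\theta$. For $\theta$ near $\theta_0$, choose diffeomorphisms of the unit circle, smooth in $\theta$ and equal to the identity at $\theta_0$, that carry each branch value for $\theta_0$ to the corresponding one for $\theta$ and are rotations near it. Extended radially to $\Cx^*$, they lift to diffeomorphisms between the curves $M$ that preserve $|u|$. Under this identification the forms \eqref{Data} and the values at the branch points are smooth in $\theta$, and hence so is $X$. By Proposition \ref{MainEstimate}, $X$ is proper locally uniformly in $\theta$.

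\subsection{Closeness to two catenoids}
Replacing $\theta/2$ by $(\theta\pm\delta)/2$ changes its sine and cosine by at most $\delta/2<\theta/n$. Also $\cos\frac\theta2\geq\sin\frac\theta2\geq\theta/\pi$. So the coefficients \eqref{Coefficients} are $1+O(1/n)$ times those in \eqref{ModelWings}, uniformly in $\theta$. With Proposition \ref{MainEstimate}, this proves the quantitative statement in (3).

Now fix $\theta$ and let $n\to\infty$. Then $X_\pm$ converge to the wings \eqref{ModelWings}, locally uniformly on $\{0<|u|\leq1\}$. The charts $\{0<|u|<1\}$ and their mirror images give step (a) of Section \ref{Convergence}. For step (b), suppose that $X_\pm(u_j)$ converges to a point not on $\Circ$. Then $q_\pm/|u_j|$ is bounded, so $u_j$ stays away from $0$. It also stays away from $|u|=1$, which the limit wings map to $\Circ$. This completes the proof of (3).

\subsection{Convergence to a Scherk tower}
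Fix $\theta$ and let $n\to\infty$. The map $\pi_n(\zeta,W):=(e^{\zeta/n},W)$ from $N$ to $M$ is a holomorphic covering, injective on $\{|\im\zeta|<\pi n\}$. The map $Y_n:=n(X\circ\pi_n-e_y)$ satisfies \eqref{dX} with the forms
\[
\big(1+\cos(\psi+\delta)\big)e^{\zeta/n}d\zeta,\qquad\big(1-\cos(\psi-\delta)\big)e^{-\zeta/n}d\zeta,\qquad(\sin\delta-\sin\psi)\,d\zeta.
\]
These are combinations of the fixed holomorphic forms $d\zeta$, $\cos\psi\,d\zeta$ and $\sin\psi\,d\zeta$. Since $\delta\to0$, they converge to \eqref{ScherkData} locally uniformly on $N$. Moreover
\[
Y_n(2i\theta,0)=\big(n(e^{2i\theta/n}-1),0\big)\longrightarrow(2i\theta,0).
\]
So $Y_n$ converges locally uniformly to the diffeomorphism $Y$ of Proposition \ref{ScherkProp}. This is step (a).

For step (b), suppose that $|X_\pm(u)-e_y|\leq L/n$ with $L$ fixed. Proposition \ref{MainEstimate} gives $|K_\pm(u)-e_y|\leq(L+C)/n$. The height of $K_\pm(u)$ is $\mp\lambda_\pm\log|u|$, where $\lambda_\pm\to\sin\theta>0$. Its horizontal part is a positive multiple of $u$. Hence $n\log|u|$ and $n\arg u$ are bounded, where $\arg$ is the principal value. Applying $\iota$ preserves these bounds. So all points of $M$ that are mapped within $L/n$ of $e_y$ lie in the image under $\pi_n$ of a fixed compact subset of $N$. Since $g/n\to1$, this proves (4).

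\subsection{Convergence to a plane}
Fix $n$ and let $\theta\to0$. By \eqref{DeltaBound}, \eqref{Coefficients} and Proposition \ref{MainEstimate},
\[
p_+,q_-\to1,\qquad p_-,q_+\to0,\qquad\sup|f_\pm|\to0.
\]
Since $\lambda_\pm=2\sqrt{p_\pm q_\pm}$, we also have $\lambda_\pm\to0$ and $\lambda_\pm\log q_\pm\to0$. Note that
\[
\kappa[p,q](q/\bar v)=\big(v+pq/\bar v,\ 2\sqrt{pq}\,\log(|v|/q)\big).
\]
It follows that each of the three maps
\begin{equation}\label{Charts}
\begin{aligned}
v&\mapsto X_+(v) &&\text{on }\{0<|v|<1\},\\
v&\mapsto X_+(q_+/\bar v) &&\text{on }\{0<|v|<\infty\},\\
v&\mapsto X_-(q_-/\bar v) &&\text{on }\{1<|v|<\infty\}
\end{aligned}
\end{equation}
converges locally uniformly to $v\mapsto(v,0)$. The first two charts are eventually disjoint on compact sets, because $q_+\to0$. The three limits cover each point of $\{z=0\}\setminus(\{0\}\cup\Circ)$ exactly twice. With their mirror images they cover it four times. This is step (a).

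For step (b), suppose that $X_\pm(u_j)\to(v,z)\notin\{0\}\cup\Circ$ along a sequence $\theta_j\to0$. Then $K_\pm(u_j)$ has the same limit. In particular $q_\pm/|u_j|\leq L$ for some $L$, so the height of $K_\pm(u_j)$ is at most $\lambda_\pm\log(L/q_\pm)$ in absolute value. Thus $z=0$, and therefore $v\neq0$ and $|v|\neq1$.

The two terms of the horizontal part $p_\pm u_j+q_\pm/\bar u_j$ have the same argument, and the product of their moduli is $p_\pm q_\pm\to0$. Along a subsequence, one term therefore tends to $0$ and the other to $v$.
\begin{itemize}
\item On $M_+$, either $u_j\to v$, which forces $|v|<1$, or $q_+/\bar u_j\to v$.
\item On $M_-$ we have $p_-u_j\to0$. So $q_-/\bar u_j\to v$, which forces $|v|>1$.
\end{itemize}
In every case the sequence converges in one of the charts \eqref{Charts}. This proves (1), and completes the proof of Theorem \ref{MainTheorem}. \qed

\begin{table}[ht]
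\caption{Notation}
\begin{tabular}{l l l}
\hline\hline
Symbol & Meaning & Ref.\\
\hline
$n$ & order $g+1$ of the rotation & \S\ref{Preliminaries}\\
$\psi$ & complex angle on the curve $W^2=P(\xi)$ & \eqref{PsiDef}\\
$\kappa[p,q]$ & catenoid of waist radius $2\sqrt{pq}$ & \S\ref{Wings}\\
$Y:N\to\mathcal{S}_\theta$ & parametrized Scherk tower & \S\ref{Towers}\\
$\delta$ & solution of the period problem & \eqref{DeltaDef}\\
$X:M\to\Reals^3$, $X_\pm$ & the surface and two of its four pieces & \S\ref{Surfaces}\\
$K_\pm$, $\lambda_\pm$ & comparison wings and their waist radii & \S\ref{Comparison}\\
\hline
\end{tabular}
\end{table}

\end{document}
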